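\documentclass[11pt]{article}
\usepackage{a4wide,times,amssymb,amsmath,amsthm,natbib}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\est}{\widehat{[X,X]}_T}
\renewcommand{\vec}{\operatorname{vec}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\Acov}{\operatorname{ACOV}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assump}{Assumption}
\newtheorem{defi}{Definition}
\allowdisplaybreaks

\begin{document}
\begin{center}
\LARGE\textbf{A Short Proof of the Multivariate Stable Central Limit Theorem for the Generalized Multi-Scale Estimator}
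\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{ABSTRACT. We give a short, self-contained proof of the stable central limit theorem of Bibinger and Mykland for the multi-scale estimator of an integrated volatility matrix from noisy, asynchronous data. Counting subsampling windows turns the estimation error into one banded bilinear form and a boundary term. The form is Lipschitz in the volatility, uniformly in the sample size. We may therefore take the volatility deterministic, and the classical martingale central limit theorem finishes the proof. The volatility only has to be continuous. The argument yields a necessary and sufficient condition for a mixed normal limit, and it corrects the centring and several covariance terms in the original statement.}

\section{Introduction}
Log-prices of $d$ assets are commonly modelled by a continuous semimartingale
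\begin{equation}\label{X}
X_t=X_0+\int_0^t\mu_s\,ds+\int_0^t\sigma_s\,dW_s\,,\qquad 0\le t\le T,
\end{equation}
and their joint risk is measured by the matrix $\int_0^T\Sigma_s\,ds$, where $\Sigma=\sigma\sigma^\top$. At high frequencies the recorded prices carry microstructure noise, and each asset has its own observation times. The multi-scale estimator of \citet{Z} deals with the noise at the optimal rate. \citet{B11,B12} combined it with next- and previous-tick interpolation in the spirit of \citet{HY}. Limit theorems for competing methods are due to \citet{BN08,BN11} for realized kernels, and to \citet{CPV} and \citet{K16,K17} for pre-averaging.

The main result of \citet[Theorem 3.1]{BM}, cited below as BM, is the joint stable central limit theorem for all entries of the generalized multi-scale estimator. Its proof treats signal, noise, cross and end terms one after another. For the signal, the stable limit theorem of \citet{J} is applied to single subsampling frequencies, then to finitely many, and the passage to a growing number of frequencies is taken from \citet{Z}. The verification of Jacod's conditions and the analysis of the interpolation errors are taken from \citet{B12}.

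Our proof uses none of these results. It has three steps.
\begin{enumerate}
\item Interpolation changes the number of subsampling windows of a given length that cover two time points by at most two. Consequently, one second-moment bound replaces the signal, noise and cross terms by a single banded bilinear form.
\item For deterministic $\sigma$, the form is a sum of martingale differences that are independent beyond the bandwidth. The classical martingale central limit theorem applies, and the covariance is read off term by term.
\item The form is Lipschitz in $\sigma$, uniformly in the sample size. Hence we may assume that $\sigma$ has finitely many paths and apply the second step to each of them.
\end{enumerate}
No conditional covariances have to be analyzed. Besides basic stochastic calculus and Burkholder's inequality, the only result we quote is the central limit theorem of \citet{McL}.

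Several ingredients have a history. The link between multi-scale weights and kernels comes from \citet{BN08} and BM. Approximation by off-diagonal martingale sums is used for pre-averaging by \citet{K16,K17}. Freezing a random coefficient on a coarse grid is a standard device; see \citet{R}, \citet{MZ} and \citet{CNP}. The view of stable convergence as weak convergence of $e^{\ii u^\top Z_N}$ is that of \citet{AE}. Our contribution is the uniform treatment of the remainders in the first step, and the observation that freezing then removes all need for stable limit theory.

The theorem cannot be proved word for word as printed in BM. It omits a bias that BM mention elsewhere, one of its hypotheses cannot hold literally, and its covariance formula disagrees with special cases given there. We therefore show, under a subset of the hypotheses of BM, that a mixed normal limit exists \emph{if and only if} an explicit matrix $V_N$ converges, and we then evaluate the limit. Like Theorem 3.1 of BM, our result concerns exogenous observation times. Their separate statements on endogenous times, realized kernels and testing are not treated here.

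As in BM, $\vec$ stacks the columns of a matrix, $\otimes$ is the Kronecker product, and $\Z$ is the symmetric $d^2\times d^2$ matrix with $\Z\vec(A)=\vec(A+A^\top)$. For vectors $y,z$ and $d\times d$ matrices $A,B$,
\begin{equation}\label{kron}
\Z\vec(yz^\top)=\Z(y\otimes z)\,,\qquad \Z(A\otimes B)\Z=(A\otimes B+B\otimes A)\Z\,.
\end{equation}
The entrywise product is $A\circ B$. For an $\F_T$-measurable covariance matrix $V$, stable convergence $Z_N\stackrel{st}{\to}MN(0,V)$ means that $\E[\xi e^{\ii u^\top Z_N}]\to\E[\xi e^{-u^\top Vu/2}]$ for all $u$ and all bounded $\F_T$-measurable $\xi$.

Section \ref{sec:2} introduces the model and the estimator. Section \ref{sec:3} states the theorem and compares it with the printed version. All proofs are in the Appendix.

\section{The Multi-Scale Estimator under Noise and Asynchronous Sampling}\label{sec:2}
\begin{assump}\label{A1}
In \eqref{X}, $W$ is a multivariate Brownian motion for a filtration $(\F_t)$ satisfying the usual conditions, $\mu$ is progressively measurable and locally bounded, and $\sigma$ is adapted and continuous. We observe $Y^{(p)}_t=X^{(p)}_t+\epsilon^{(p)}_t$ for $t$ in a finite deterministic set $\mathcal T_p\subset[0,T]$, $p=1,\dots,d$. The vectors $\epsilon_t$ belonging to different times are i.i.d., centred and independent of $\F_T$, with covariance matrix $\bH$ and finite eighth moments.
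\end{assump}
BM require in addition that $\sigma$ be an It\^o semimartingale. As there, random exogenous times are handled by conditioning on them.

Let $t_p^+(s)$ be the first point of $\mathcal T_p$ in $[s,T]$, and $t_p^-(s)$ the last one in $[0,s]$. The refresh times are
\[
T_0=\max_p t_p^+(0)\,,\qquad T_j=\max_p\min\{t\in\mathcal T_p:t>T_{j-1}\}\,,\quad 1\le j\le N,
\]
where the final one is discarded if one of its next ticks does not exist. We consider sequences of schemes with $N\to\infty$. The \emph{cells}
\[
I_0=[0,T_0]\,,\qquad I_l=(T_{l-1},T_l]\ \ (1\le l\le N)\,,\qquad I_{N+1}=(T_N,T]
\]
have lengths $|I_l|$, and we put $\delta=\max_l|I_l|$. All we use about refresh times is that
\begin{equation}\label{ticks}
t_p^-(T_j)\in I_j\,,\qquad t_p^+(T_j)\in\{T_j\}\cup I_{j+1}\,.
\end{equation}
Let $Y_j^\pm$ and $\epsilon_j^\pm$ be the vectors whose $p$th components are $Y^{(p)}$ and $\epsilon^{(p)}$ at time $t_p^\pm(T_j)$. The generalized multi-scale estimator is
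\begin{equation}\label{gms}
\est=\sum_{i=1}^M\frac{\alpha_i}{i}\sum_{j=i}^N(Y_j^+-Y_{j-i}^-)(Y_j^+-Y_{j-i}^-)^\top,\qquad \frac M{\sqrt N}\to c\in(0,\infty).
\end{equation}
Write $a_i=\alpha_i/i$ for $1\le i\le M$ and $a_i=0$ otherwise, and let $b_r=\sum_{i>r}a_i$. Following BM, set
\[
\fG_{N,r}(t)=\frac Nr\sum_{l\ge1,\,T_l\le t}|I_l|\,\big(T_l-T_{(l-r)\vee0}\big)\,.
\]
\begin{assump}\label{A2}
\begin{enumerate}
\item[(i)] For a Lipschitz function $h$ with $\int_0^1h(x)\,dx=0$ and $\int_0^1xh(x)\,dx=1$, we have $a_i=M^{-2}h(i/M)+O(M^{-3})$ uniformly in $1\le i\le M$, and $b_0=O(M^{-3})$.
\item[(ii)] $\delta=o(N^{-7/8})$ and $\fG_{N,M}(T)=O(1)$.
\end{enumerate}
\end{assump}
Both parts follow from the hypotheses of BM. Their weights satisfy $a_i=M^{-2}h(i/M)-\frac12M^{-3}h'(i/M)+O(M^{-4})$ with $h\in C^2$. By the trapezoidal rule, $\sum_ih(i/M)$ and $(2M)^{-1}\sum_ih'(i/M)$ both equal $\frac12(h(1)-h(0))+O(M^{-1})$, which gives (i). Their Assumption 3.1 gives $\delta=O(N^{-8/9})$, because $N\le\#\mathcal T_p$ and no cell is longer than twice the largest gap in any $\mathcal T_p\cup\{0,T\}$. Their Assumption 3.2\,(i) makes $\fG_{N,M}(T)$ convergent.

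The kernel belonging to the weights is $K(x)=\int_x^1(y-x)h(y)\,dy$, so that $K''=h$ and $K(0)=1$. We put
\[
\mathfrak D^\alpha=\frac12\int_0^1K^2\,,\qquad \mathfrak M^\alpha=\mathfrak N_2^\alpha=\int_0^1(K')^2\,,\qquad \mathfrak N_1^\alpha=\int_0^1(K'')^2\,.
\]
For the cubic kernel $1-3x^2+2x^3$, these are the familiar values $13/70$, $6/5$ and $12$.

\section{Asymptotic Distribution of the Estimator}\label{sec:3}
\subsection{The Multivariate Stable Limit Theorem}
By \eqref{ticks}, $\epsilon_l^-$ consists of errors from the cell $I_l$. We sort the next-tick errors by cells as well.
\begin{defi}
Let $\eta_l^{(p)}$ be the sum of $\epsilon_j^{+(p)}$ over the at most two indices $j$ with $t_p^+(T_j)\in I_l$. The covariance matrices of $\eta_l$ and $\epsilon_l^-$ are $\bH_l^+=\bH\circ P_l$ and $\bH_l^-=\bH\circ Q_l$, where
\[
P_l^{(pq)}=\#\{(j,j'):t_p^+(T_j)=t_q^+(T_{j'})\in I_l\}\,,\qquad Q_l^{(pq)}=\1_{\{t_p^-(T_l)=t_q^-(T_l)\}}\,.
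\]
The end term and its mean are
\[
\cE=\sum_{j=0}^{M-1}b_j\big(\epsilon_j^+(\epsilon_j^+)^\top+\epsilon_{N-j}^-(\epsilon_{N-j}^-)^\top\big)\,,\qquad B_N=\E[\cE]\,.
\]
\end{defi}
Up to a negligible $O(M^{-1})$, the matrix $B_N$ is $2\bH$ for synchronous data, and twice the diagonal part of $\bH$ if the sets $\mathcal T_p$ are disjoint. We study
\[
Z_N=N^{1/4}\vec\Big(\est+B_N-\int_0^T\Sigma_s\,ds\Big)\,,
\]
in which $B_N$ may be replaced by any estimate with error $o_\P(N^{-1/4})$. Let
\[
\cP=\{(k,l):M<k<l\le N-M,\ l-k\le M\}\,,
\]
and write $K_{kl},K'_{kl},K''_{kl}$ for the values of $K,K',K''$ at $(l-k)/M$. With $\Sigma_{[l]}=\int_{I_l}\Sigma_s\,ds$, define
\begin{align}\label{VN}
V_N=\sqrt N\sum_{(k,l)\in\cP}\Z\Big(&K_{kl}^2\,\Sigma_{[l]}\otimes\Sigma_{[k]}+\frac{(K''_{kl})^2}{M^4}\,\bH_l^+\otimes\bH_k^-\\
&+\frac{(K'_{kl})^2}{M^2}\big(\bH_l^+\otimes\Sigma_{[k]}+\Sigma_{[l]}\otimes\bH_k^-\big)\Big)\Z+\sqrt N\cov(\vec\cE)\,.\notag
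\end{align}
The next assumption is the corrected form of Assumption 3.2 of BM. It is used only to evaluate the limit of $V_N$.
\begin{assump}\label{A3}
\begin{enumerate}
\item[(i)] $S^N(t)=N^{-1}\sum_{T_l\le t}(P_l+Q_l)$ converges pointwise to a continuously differentiable function $S(t)$.
\item[(ii)] There is a continuous function $\fG'$ such that, for each $x\in(0,1]$ and $r=\lfloor xM\rfloor$,
\[\max_{r\le l\le N}\Big|\frac Nr(T_l-T_{l-r})-\fG'(T_l)\Big|\to0\,.\]
\item[(iii)] $(NM)^{-1}\sum_{\cP}(K''_{kl})^2\,\bH_l^+\otimes\bH_k^-$ has a limit $(\bH\otimes\bH)^*$.
\item[(iv)] $M^{-1}\sum_{j=1}^MK'(j/M)^2\,\Gamma_j$ has a limit $\mathfrak N_2^\alpha\Gamma$. Here $e_j^\pm=\epsilon_j^\pm\otimes\epsilon_j^\pm$ and
\[\Gamma_j=\cov(e_j^+)+\cov(e_j^+,e_{j-1}^+)+\cov(e_{j-1}^+,e_j^+)+\cov(e_{N-j}^-)\,.\]
\end{enumerate}
\end{assump}

\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold.
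\begin{enumerate}
\item[(a)] For every $u\in\R^{d^2}$ and every bounded $\F_T$-measurable $\xi$,
\begin{equation}\label{key}
\E\big[\xi\big(e^{\ii u^\top Z_N}-e^{-u^\top V_Nu/2}\big)\big]\to0\,.
\end{equation}
Moreover, $Z_N\stackrel{st}{\to}MN(0,V)$ if and only if $V_N\to V$ in probability.
\item[(b)] If Assumption \ref{A3} holds as well, then $Z_N\stackrel{st}{\to}MN(0,\Acov)$, where
\begin{align}\label{acov}
\Acov={}&4c\int_0^T(D^\alpha)'(s)\,(\Sigma_s\otimes\Sigma_s)\Z\,ds+c^{-3}\Z(\bH\otimes\bH)^*\Z\\
&+c^{-1}\mathfrak M^\alpha\int_0^T\big(\tilde\bH_s\otimes\Sigma_s+\Sigma_s\otimes\tilde\bH_s\big)\Z\,ds+c^{-1}\mathfrak N_2^\alpha\,\Gamma\notag
\end{align}
with $(D^\alpha)'=\mathfrak D^\alpha\fG'$ and $\tilde\bH_s=\fG'(s)\,\bH\circ S'(s)$.
\end{enumerate}
\end{theorem}
For synchronous equidistant data, all entries of $P_l$ and $Q_l$ equal one. Then $\fG'=T$, $\tilde\bH_s=2\bH$, $(\bH\otimes\bH)^*=\mathfrak N_1^\alpha\,\bH\otimes\bH$ and $\Gamma=2\cov(\epsilon_0\otimes\epsilon_0)$. This gives exactly the covariance in Theorem 2.2 of BM.
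\begin{cor}
Let $\mathcal T_p=\{jT/N:0\le j\le N\}$ for all $p$. Under Assumptions \ref{A1} and \ref{A2}\,(i), $Z_N$ converges stably to a centred mixed normal law with covariance
\begin{align*}
&4\mathfrak D^\alpha cT\int_0^T(\Sigma_s\otimes\Sigma_s)\Z\,ds+2c^{-3}\mathfrak N_1^\alpha(\bH\otimes\bH)\Z\\
&\qquad+2c^{-1}\mathfrak M^\alpha\int_0^T(\bH\otimes\Sigma_s+\Sigma_s\otimes\bH)\Z\,ds+2c^{-1}\mathfrak N_2^\alpha\cov(\epsilon_0\otimes\epsilon_0)\,.
\end{align*}
\end{cor}

\subsection{Comparison with the Original Statement}
Part (a) applies to every model admitted in Theorem 3.1 of BM, even when parts (ii)--(iv) of their Assumption 3.2 are deleted. As it is an equivalence, it covers every case in which a mixed normal limit holds, and it determines that limit. Part (b) differs from the printed statement in the following points.
\begin{enumerate}
\item \emph{Centring.} BM discuss the bias $-2\bH$ and its removal in their Section 2.2, but leave it out of the limit theorems. Without $B_N$, the sequence $Z_N$ is not tight unless $\bH=0$.
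\item \emph{Difference quotients.} Assumption 3.2\,(ii) of BM asks that difference quotients of the step functions $\fG_{N,r}$ and $S^N$ converge uniformly for every step $h_N=O(N^{-1})$. This is impossible for $h_N=N^{-2}$. Taken between successive refresh times, the quotient of $\fG_{N,r}$ is $\frac Nr(T_l-T_{l-r})$, and their condition becomes our Assumption \ref{A3}\,(ii). We need it only for $r$ of order $M$, and we need no such condition on $S^N$.
\item \emph{Signal term.} For equidistant times, BM state that $D^\alpha(t)=\mathfrak D^\alpha tT$, while their defining sum tends to twice this value. The stated value is the correct one.
\item \emph{Noise term.} Our Assumption \ref{A3}\,(iii) follows from theirs. In terms of their limits $\chi$, the entries of $(\bH\otimes\bH)^*$ are $\frac12\bH^{(pp')}\bH^{(qq')}(\chi^{pp'}_{qq'}+\chi^{p'p}_{qq'})$. Indeed, both expressions count the same coincidences of ticks, and the boundary indices and shifts of the lag by one contribute $O(M^{-1})$. BM omit the symmetrization and write $2A\Z$ for $\Z A\Z$, which is correct when $A$ commutes with $\Z$.
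\item \emph{Cross term.} BM have no factor $\fG'$ in $\tilde\bH_s$. For equidistant data their formula therefore gives $2\bH/T$ instead of their stated value $2\bH$. Also, their $S^N$ is not symmetrized and has, in place of $Q_l$, a count of coincidences between next and previous ticks. For $T=1$ and the two grids $\{j/n\}$ and $\{(j+\frac12)/n\}$, that count gives $\tilde\bH_s^{(11)}=\bH^{(11)}$. Their Corollary 3.3 and our formula both give $2\bH^{(11)}$.
\item \emph{End term.} BM describe this term by unweighted averages of coincidences of two ticks. The covariance of $\cE$ involves up to four ticks and the weights $(K')^2$, so $\Gamma$ takes the place of their $\tilde\bH^\otimes\Z$. Given Assumption \ref{A3}\,(i)--(iii), part (a) and the proof of (b) show that (iv) is necessary.
\end{enumerate}

\appendix
\numberwithin{equation}{section}
\bigskip
\begin{center}\Large\textbf{APPENDIX: PROOFS}\end{center}

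\section{Preliminaries}
Constants $C$ do not depend on $N$, and $\|\cdot\|_r$ is the norm of $L^r(\P)$. For the proof of \eqref{key} we may assume that $\mu$ and $\sigma$ are bounded. Indeed, projecting both onto a large ball leaves all $Z_N$ and $V_N$ unchanged outside an event of arbitrarily small probability.

Put $v_l=|I_l|+M^{-2}$. Since $\delta\ge T/(N+2)$, Assumption \ref{A2}\,(ii) gives
\begin{equation}\label{sizes}
v_l\le C\delta\,,\qquad M^{-1}\le CM\delta=o(N^{-1/4})\,,\qquad \sqrt N\sum_{|l-k|\le M+1}v_kv_l\le C\,.
\end{equation}
For the last bound, note that the products $|I_k||I_l|$ add up to at most $2(M/N)\fG_{N,M}(T)+C\delta$, and the other terms to $O(M^{-1})$. By Assumption \ref{A2}\,(i) and Riemann sums, uniformly in $0\le r\le M$,
\begin{equation}\label{riemann}
\sum_ia_i(i-r)_+=K(r/M)+O(M^{-1})\,,\qquad Mb_r=-K'(r/M)+O(M^{-1})\,.
\end{equation}
For martingale differences $z_k$ and constants $c_k$, the inequalities of Burkholder and Minkowski give
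\begin{equation}\label{burk}
\Big\|\sum_kc_kz_k\Big\|_4^2\le C\sum_kc_k^2\,\|z_k\|_4^2\,.
\end{equation}
We use the martingale central limit theorem in the following form \citep[Theorem 2.3]{McL}. If an array of real martingale differences satisfies $\max_l|\zeta_l|\to0$ in $L^2$ and $\sum_l\zeta_l^2\to1$ in probability, then $\sum_l\zeta_l$ converges in law to $N(0,1)$.

\begin{lem}\label{clt}
For each $N$, let $(\zeta_l)$ be finitely many real martingale differences such that $\zeta_k$ and $\zeta_l$ are independent for $|k-l|>m$, where $m=m_N\ge1$. If $s_N^2=\sum_l\E[\zeta_l^2]$ is bounded and $m\sum_l\E[\zeta_l^4]\to0$, then $\E[\exp(\ii\sum_l\zeta_l)]-\exp(-s_N^2/2)\to0$.
\end{lem}
\begin{proof}
Passing to subsequences, let $s_N\to s$. The case $s=0$ is trivial. Otherwise the theorem applies to $\zeta_l/s$, because $\E[\max_l\zeta_l^4]$ and $\operatorname{Var}(\sum_l\zeta_l^2)$ are both at most $(2m+1)\sum_l\E[\zeta_l^4]$.
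\end{proof}

\section{Proofs of Section \ref{sec:3}}
\subsection{Reduction to a Banded Bilinear Form}
With $x_l=\int_{I_l}\sigma_s\,dW_s$, define $U=\sum_{(k,l)\in\cP}U_{kl}$, where
\begin{equation}\label{U}
U_{kl}=K_{kl}\,x_lx_k^\top+\frac{K'_{kl}}{M}\big(x_l(\epsilon_k^-)^\top-\eta_lx_k^\top\big)-\frac{K''_{kl}}{M^2}\,\eta_l(\epsilon_k^-)^\top.
\end{equation}
\begin{prop}\label{red}
$\est-\int_0^T\Sigma_s\,ds=U+U^\top-\cE+o_\P(N^{-1/4})$.
\end{prop}
\begin{proof}
Fix $p,q$. For $0\le m<j\le N$, consider the window $J^p_{mj}=(t_p^-(T_m),t_p^+(T_j)]$. The $(p,q)$ entry of the estimator is
\begin{equation}\label{entry}
\sum_{m<j}a_{j-m}\Big(\int_{J^p_{mj}}dX^{(p)}+\epsilon_j^{+(p)}-\epsilon_m^{-(p)}\Big)\Big(\int_{J^q_{mj}}dX^{(q)}+\epsilon_j^{+(q)}-\epsilon_m^{-(q)}\Big)\,.
\end{equation}
Multiplying out produces the deterministic coefficients
\begin{gather*}
G(t,s)=\sum_{m<j}a_{j-m}\1_{J^p_{mj}}(t)\1_{J^q_{mj}}(s)\,,\\
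g_l^+(s)=\sum_{m<l}a_{l-m}\1_{J^q_{ml}}(s)\,,\qquad g_k^-(t)=\sum_{j>k}a_{j-k}\1_{J^p_{kj}}(t)\,.
\end{gather*}

\emph{Counting windows.} Let $s\in I_k$, $t\in I_l$ and $r=l-k$. By \eqref{ticks},
\[
\1_{\{m<l\le j\}}\le\1_{J^p_{mj}}(t)\le\1_{\{m\le l\le j+1\}}\,,
\]
and likewise for $s$. Since $|a_i|\le CM^{-2}$, the four numbers
\begin{equation}\label{four}
G(t,s)\,,\qquad Mg_l^+(s)\,,\qquad Mg_k^-(t)\,,\qquad M^2a_r
\end{equation}
are uniformly bounded, and they vanish for $|r|>M+1$.

Now let $(k,l)\in\cP$. The number of pairs $(m,j)$ with $j-m=i$ that contribute to $G(t,s)$ lies between $(i-r)_+$ and $(i-r)_++2$. The sums $g_l^+(s)$ and $g_k^-(t)$ differ from $b_r$ by at most two terms. By \eqref{riemann}, the numbers \eqref{four} therefore equal
\begin{equation}\label{ideal}
K_{kl}\,,\qquad -K'_{kl}\,,\qquad -K'_{kl}\,,\qquad K''_{kl}
\end{equation}
up to $O(M^{-1})$. The same count with $r=0$ gives $G(t,t)=1+O(M^{-1})$ for $M<l\le N-M$. The remaining cells have total length $O(M\delta)$.

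\emph{The drift.} Write $\bar X=\int\sigma\,dW$. Up to exchanging $p$ and $q$, the drift enters \eqref{entry} in three ways. First, $\iint G(t,s)\mu^{(p)}_t\mu^{(q)}_s\,ds\,dt=O(M\delta)$. Second, the drift multiplies $O(N)$ errors, with coefficients $\int g_l^+\mu^{(q)}ds$ and $\int g_k^-\mu^{(p)}dt$ that are $O(\delta)$ and independent of the noise. These terms are $O(\sqrt N\delta)$ in $L^2$. Third, there is
\[
\int_0^T\mu_t^{(p)}F_t\,dt\,,\qquad F_t=\int_0^TG(t,s)\,d\bar X^{(q)}_s\,.
\]
By It\^o's isometry and \eqref{sizes}, $N^{1/4}F$ is bounded in $L^2(\P\otimes dt)$. Hence the processes $\nu$ with $N^{1/4}\E|\int\nu_tF_t\,dt|\to0$ form a closed subspace of $L^2(\P\otimes dt)$. It contains each product of a bounded random variable and a bounded deterministic function $f$, because $\int f(t)F_t\,dt$ is the $\bar X^{(q)}$-integral of $\int f(t)G(t,\cdot)\,dt=O(M\delta)$. Such products span a dense subspace, so $\nu=\mu^{(p)}$ is included. We may thus assume $\mu=0$.

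\emph{The main terms.} It\^o's product formula turns \eqref{entry} into
\[
\int_0^TG(t,t)\Sigma_t^{(pq)}dt+A^{(pq)}+A^{(qp)}-\cE^{(pq)}+b_0\sum_{j=0}^N\big(\epsilon_j^{+(p)}\epsilon_j^{+(q)}+\epsilon_j^{-(p)}\epsilon_j^{-(q)}\big)\,,
\]
where we used $\sum_{i\le j}a_i=b_0-b_j$, and where
\begin{align*}
A^{(pq)}={}&\int_0^T\!\!\int_0^tG(t,s)\,dX_s^{(q)}dX_t^{(p)}+\sum_l\epsilon_l^{+(p)}\int_0^Tg_l^+\,dX^{(q)}\\
&-\sum_k\epsilon_k^{-(q)}\int_0^Tg_k^-\,dX^{(p)}-\sum_{k,l}a_{l-k}\,\epsilon_l^{+(p)}\epsilon_k^{-(q)}\,.
\end{align*}
The $dt$-integral is $\int_0^T\Sigma_t^{(pq)}dt+O(M\delta)$, and the term with $b_0$ is $O(M^{-1})$ in $L^1$. It remains to compare $A^{(pq)}$ with $U^{(pq)}$.

Inserting the definition of $\eta$ shows that $U^{(pq)}$ has the same four-term form as $A^{(pq)}$. Its coefficients, scaled as in \eqref{four}, are given by \eqref{ideal} on $\cP$ and are zero elsewhere. The one exception is that the coefficients of $\epsilon_l^{+(p)}$ are taken at $(k,l+1)$ when $t_p^+(T_l)\in I_{l+1}$. Let $\rho_{kl}$ be the largest absolute difference between corresponding scaled coefficients of $A^{(pq)}$ and $U^{(pq)}$, over $s\in I_k$ and $t\in I_l$. As $K'$ and $K''$ are Lipschitz, $\rho_{kl}=O(M^{-1})$ whenever $(k,l)$ and $(k,l+1)$ both lie in $\cP$. The band $|l-k|\le M+1$ contains only $O(M^2+N)$ other pairs, and there $\rho_{kl}=O(1)$. Outside the band, $\rho_{kl}=0$. Hence $\sum_{k,l}\rho_{kl}^2=O(N)$.

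The errors are independent of $X$ and orthogonal at different times, and so are the products $\epsilon_t^{(p)}\epsilon_s^{(q)}$, $s<t$, for different pairs $(s,t)$. Each error occurs at most twice as a next tick and at most once as a previous tick. Together with It\^o's isometry, this bounds the second moment of each of the four differences by $C\sum\rho_{kl}^2v_kv_l$. Therefore
\[
\E\big[(A^{(pq)}-U^{(pq)})^2\big]\le CN\delta^2=o(N^{-1/2})\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}\,(a)}
For a bounded progressively measurable process $\theta$, let $U(\theta)$ and $V_N(\theta)$ be defined with $\theta$ in place of $\sigma$. Fix $u$ and put
\begin{align*}
R_N(\theta)&=N^{1/4}u^\top\big(\Z\vec U(\theta)-\vec(\cE-B_N)\big)\,,\\
\Psi_N(\theta,\xi)&=\E\big[\xi\big(e^{\ii R_N(\theta)}-e^{-u^\top V_N(\theta)u/2}\big)\big]\,.
\end{align*}
By Proposition \ref{red}, the claim \eqref{key} amounts to $\Psi_N(\sigma,\xi)\to0$. The sequences $x_l$, $\eta_l/M$ and $\epsilon_l^-/M$ are martingale differences for the filtration generated by $\F_{T_l}$ and the errors up to time $T_l$. Their $L^4$-norms are at most $C\sqrt{v_l}$, in the case of $x_l$ by the Burkholder--Davis--Gundy inequality.

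\medskip\noindent\emph{Deterministic volatility.} Let $\theta$ be deterministic. Then $(x_l,\eta_l,\epsilon_l^-)$ is a centred function of the Brownian increments and the errors in $I_l$, and different cells are independent. Thus the $U_{kl}$ are uncorrelated with each other and with every square-integrable function of a single cell. The four products in \eqref{U} are uncorrelated as well, since $x_l$ is independent of the noise. The term $\cE$ involves only errors from cells with $l\le M$ or $l>N-M$, so it is independent of $(U,W)$. By \eqref{kron}, the variance of $R_N(\theta)$ is therefore exactly $u^\top V_N(\theta)u$. It is bounded, by \eqref{sizes} and $b_j=O(M^{-1})$.

For a deterministic vector-valued step function $f$, consider the martingale differences
\[
\zeta_l=\int_{I_l}f^\top dW+N^{1/4}u^\top\Z\vec\sum_{k:(k,l)\in\cP}U_{kl}\,,\qquad 0\le l\le N+1.
\]
Each $\zeta_l$ depends only on the cells $l-M,\dots,l$. By independence and \eqref{burk},
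\[
\|\zeta_l\|_4\le C\sqrt\delta+CN^{1/4}\sqrt\delta\,\sqrt{M\delta}\le CM\delta\,,\qquad M\sum_l\E[\zeta_l^4]\le CN^{7/2}\delta^4\to0\,.
\]
So Lemma \ref{clt} applies with $m=M$.

It also applies, with $m=1$, to $N^{1/4}u^\top\vec(\cE-B_N)$. To see this, reveal the cells one at a time. Each summand of $\cE$ depends on at most two adjacent cells, so the $l$th martingale difference depends only on the cells $l-1$ and $l$. At most $2M+1$ differences are non-zero. Each has $L^4$-norm $O(M^{-1/2})$, because the noise has eighth moments.

Multiplying the two characteristic functions gives
\[
\E\big[e^{\ii\int f^\top dW}e^{\ii R_N(\theta)}\big]=e^{-\frac12\int|f|^2dt}\,e^{-u^\top V_N(\theta)u/2}+o(1)\,.
\]
This says that $\Psi_N(\theta,\xi)\to0$ for $\xi=\exp(\ii\int f^\top dW)$. These variables span a dense subspace of the square-integrable functionals of $W=(W_t)_{t\le T}$, and $|\Psi_N(\theta,\xi)|\le2\|\xi\|_2$. The convergence thus extends to all such functionals. Finally, $R_N(\theta)$ is a function of $W$ and the noise, and the noise is independent of $\F_T$. Hence $\Psi_N(\theta,\xi)=\Psi_N(\theta,\E[\xi\,|\,W])\to0$ for every bounded $\F_T$-measurable $\xi$.

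\medskip\noindent\emph{Random volatility.} For an integer $L$, let $\theta_t$ be $\sigma_{\lfloor Lt\rfloor/L}$ with each entry rounded towards zero to a multiple of $1/L$. This adapted step process has finitely many possible paths $\vartheta$. Its stochastic integrals are finite sums, so $U(\theta)=U(\vartheta)$ on $\{\theta=\vartheta\}$. By the deterministic case,
\begin{equation}\label{finite}
\Psi_N(\theta,\xi)=\sum_\vartheta\Psi_N\big(\vartheta,\xi\1_{\{\theta=\vartheta\}}\big)\to0\,.
\end{equation}
Put $\gamma_L=\|\sup_{t\le T}|\sigma_t-\theta_t|\|_4$. Since $\sigma$ is bounded and continuous, $\gamma_L\to0$ as $L\to\infty$. Each entry of $U(\sigma)-U(\theta)$ is a sum of four expressions $\sum_\cP c_{kl}y_lz_k$. Here the $c_{kl}$ are bounded constants, and $y_l,z_k$ are martingale differences with $\|y_l\|_4^2\|z_k\|_4^2\le C\gamma_L^2v_kv_l$. Orthogonality in $l$, the Cauchy--Schwarz inequality, \eqref{burk} and \eqref{sizes} yield
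\[
\sqrt N\,\Big\|\sum_\cP c_{kl}y_lz_k\Big\|_2^2\le\sqrt N\sum_l\|y_l\|_4^2\,\Big\|\sum_{k:(k,l)\in\cP}c_{kl}z_k\Big\|_4^2\le C\gamma_L^2\,.
\]
Also $\E|V_N(\sigma)-V_N(\theta)|\le C\gamma_L$, by \eqref{VN} and \eqref{sizes}. Therefore $|\Psi_N(\sigma,\xi)-\Psi_N(\theta,\xi)|\le C\gamma_L$, with $C$ independent of $N$ and $L$. Together with \eqref{finite}, this proves \eqref{key}.

\medskip\noindent\emph{The equivalence.} If $V_N\to V$ in probability, then \eqref{key} gives $Z_N\stackrel{st}{\to}MN(0,V)$. Conversely, assume this stable convergence, and put $\phi_N(u)=e^{-u^\top V_Nu/2}$ and $\phi(u)=e^{-u^\top Vu/2}$. By \eqref{key}, $\E[\xi\phi_N(u)]\to\E[\xi\phi(u)]$ for all $\xi$ and $u$. Hence
\[
\E\big[(\phi_N(u)-\phi(u))^2\big]=\E[\phi_N(\sqrt2u)]-2\,\E[\phi(u)\phi_N(u)]+\E[\phi(\sqrt2u)]\to0
\]
for every $u$, and so $V_N\to V$ in probability.\hfill$\Box$

\subsection{Proof of Theorem \ref{main}\,(b)}
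We show that $V_N\to\Acov$ path by path. For continuous $g$ on $[0,1]$ and either sign, uniformly in $M<l\le N-M$,
\begin{equation}\label{local}
\frac NM\sum_{i=1}^Mg(i/M)\,\Sigma_{[l\pm i]}=\fG'(T_l)\,\Sigma_{T_l}\int_0^1g(x)\,dx+o(1)\,.
\end{equation}
For $g=\1_{(0,x]}$, this follows from Assumption \ref{A3}\,(ii), the continuity of $\Sigma$ and $\fG'$, and $M\delta\to0$. Uniform approximation by step functions gives the general case.

In the signal and cross terms of \eqref{VN}, we sum first over the index of one factor $\Sigma_{[\cdot]}$ and apply \eqref{local} with $g=K^2$ or $g=(K')^2$. This inner sum is incomplete for only $M$ values of the other index, and these contribute $O(M\delta)$. By \eqref{kron}, the signal term tends to
\[
2c\,\mathfrak D^\alpha\int_0^T\fG'(s)\,\Z(\Sigma_s\otimes\Sigma_s)\Z\,ds=4c\int_0^T(D^\alpha)'(s)\,(\Sigma_s\otimes\Sigma_s)\Z\,ds\,.
\]
The two cross terms add up to
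\[
\frac{\mathfrak M^\alpha}{c}\,\frac1N\sum_{l=0}^N\fG'(T_l)\,\Z\big((\bH\circ(P_l+Q_l))\otimes\Sigma_{T_l}\big)\Z+o(1)\,.
\]
The entries of $S^N$ are non-decreasing, so Assumption \ref{A3}\,(i) gives the weak convergence $dS^N\to S'(s)\,ds$. With \eqref{kron}, this yields the third term of \eqref{acov}. The noise term tends to $c^{-3}\Z(\bH\otimes\bH)^*\Z$ by Assumption \ref{A3}\,(iii), since $N^{3/2}/M^3\to c^{-3}$.

Finally, the $e_j^+$ are $1$-dependent, the $e_j^-$ are independent, and the two ends of $\cE$ are independent of each other. By \eqref{riemann} and Assumption \ref{A3}\,(iv),
\[
\sqrt N\cov(\vec\cE)=\frac{\sqrt N}{M^2}\sum_{j=1}^MK'(j/M)^2\,\Gamma_j+O(M^{-1})\to c^{-1}\mathfrak N_2^\alpha\,\Gamma\,.
\]
Thus $V_N\to\Acov$, and part (a) completes the proof.\hfill$\Box$

\end{document}
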